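\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ee}{\langle e\rangle}
\newcommand{\di}{\operatorname{div}}

\title{Viscous hydrodynamics from hypersingular Cucker--Smale interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the many-particle limit of the Cucker--Smale model with weight $\psi(s)=s^{-\alpha}$, without cut-off, for $\alpha\ge d+2$. In this range the mean-field force is infinite even on smooth flows. We identify the limit and prove convergence with a rate in every dimension, for flocks that are locally periodic with an arbitrary unit cell. The particles stay at distance at least $cN^{-1/d}$ from each other. For $\alpha=d+2$ the limit is the compressible Navier--Stokes system with viscosity proportional to $\rho^2$, whatever the cell. For $\alpha>d+2$ it is a viscous medium with internal variables, and no closed equation for density and velocity exists. On the line we also treat Poisson-distributed particles, globally in time. They obey the Navier--Stokes law for $\alpha=3$, while for $\alpha>3$ they resist compression but not expansion.
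\end{abstract}

\section{Introduction}

Alignment models describe groups of agents that adjust their velocities to those of their neighbours. A central question is which continuum equation governs a large group. We address it for the Cucker--Smale (CS) model \cite{CS} with a singular weight, written in the form
\begin{equation}\label{cs}
\left\{
\begin{aligned}
\dot x_i&=v_i,\qquad i=1,\dots,N,\\
\dot v_i&=\frac{\kappa_N}{N}\sum_{j\ne i}\psi(|x_i-x_j|-\delta h)\,\big(v_j-v_i-\gamma(x_j-x_i)\big),\qquad \psi(s)=s^{-\alpha}.
\end{aligned}
\right.
\end{equation}
Here $x_i,v_i\in\R^d$, and $h\sim N^{-1/d}$ is the typical distance between neighbours. The usual singular model \cite{HL} is $\delta=\gamma=0$, and this is our main case. Taking $\delta>0$ gives the expanded singularity of \cite{CCMP} at a fixed volume fraction. Taking $\gamma>0$ adds a repulsion.

Carrillo, Choi, Mucha and Peszek \cite{CCMP} proved that the particles never collide when $\alpha\ge1$. For $\alpha\ge2$ they obtained an averaged separation estimate independent of $N$, and proposed it as a tool for the limit $N\to\infty$. That limit has been carried out for $\alpha<1/2$ in \cite{MP}, for weakly singular weights on the line in \cite{CZ}, and, along subsequences, for $d\le\alpha\le2$ in \cite{FP} (conditionally when $\alpha=2$). Nonlinear velocity couplings are treated in \cite{CFP}, and the direct passage to hydrodynamics for regular weights in \cite{CC}. For $\kappa_N=1$ and $\alpha\ge d$ the expected limit is the Euler alignment system, with acceleration
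\[
{\rm p.v.}\int\frac{u(y)-u(x)}{|x-y|^{\alpha}}\rho(y)\,dy .
\]
This is an operator of order $\alpha-d$, see \cite{DKRT,ST}. When $\alpha\ge d+2$ the integral diverges for general smooth $\rho$ and $u$. To our knowledge no limit equation was known for any exponent in this range.

The aim of this paper is to find the limit for all $\alpha\ge d+2$. The scaling that balances inertia and alignment is
\begin{equation}\label{scal}
\kappa_N=\lambda h^{\alpha-d-2},\qquad
\lambda=\begin{cases}1/\log(1/h)&\text{if }\alpha=d+2,\\ 1&\text{if }\alpha>d+2.\end{cases}
\end{equation}
For $\gamma=0$ this is only a choice of the unit of time, since $t\mapsto x(t/\kappa_N)$ solves \eqref{cs} with coupling constant $1$. The weight is never truncated or smoothed.

Our main result, Theorem \ref{main}, holds in every dimension. It gives the limit, with a rate, for flocks that look at scale $h$ like a periodic point set. The unit cell may contain any number of particles and may vary smoothly in space. The proof also gives $|x_i-x_j|\ge(\delta+c)h$ for every pair, a pointwise version of the estimate in \cite{CCMP} with the optimal power of $N$. At the critical exponent $\alpha=d+2$ the limit does not depend on the cell. It is the compressible Navier--Stokes system
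\begin{equation}\label{ns}
\pa_t\rho+\di(\rho u)=0,\qquad
\pa_t(\rho u)+\di(\rho u\otimes u)+\nu\gamma\nabla\rho^2=\nu\di(\rho^2\nabla u),
\qquad \nu=\frac{|S^{d-1}|}{2d}.
\end{equation}
For $\delta=0$ convergence holds on the whole interval on which the solution of \eqref{ns} is smooth and has no vacuum (Theorem \ref{crit}). For $\alpha>d+2$ the shape of the cell enters the viscosity and evolves with the flow. We prove that density and velocity then do not determine their own evolution (Theorem \ref{noclos}).

On the line we treat random flocks as well, for all times and all $L^2$ velocities (Theorem \ref{line}). The exponent $\alpha=3$ again gives \eqref{ns}. For $\alpha>3$ the limit has no tensile strength: an expanding flock moves as if there were no interaction. We do not treat random flocks in $d\ge2$, and that case remains open.

Let us mention the closest related work. Fluid equations have been derived from particles whose interaction range is much larger than $h$, see \cite{Oe,CO}. Macroscopic limits for lubrication forces between nearest neighbours are known in one dimension \cite{LM,LMPZ}. Our consistency and stability scheme follows the justification of the Cauchy--Born rule in elastodynamics \cite{EM,OT,Br}, and continuous particle labels appear in \cite{BLL}. In our setting the stress is viscous, the cell has a dynamics of its own, and at $\alpha=d+2$ the lattice sums diverge and the ellipticity degenerates at scale $h$. The contrast between the two regimes has a static counterpart for minimal Riesz energy \cite{HS}. On the line we use the known first-order reduction of the CS model \cite{HKPZ,ZZ,CZ}, together with stochastic homogenization in the spirit of \cite{ILM}.

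Section \ref{s2} deals with random flocks on the line. Section \ref{s3} contains the limit theorem in any dimension. In Section \ref{s4} we prove that the limit is universal at $\alpha=d+2$ and is not universal above it.

\section{A global limit theory for random flocks on the line}\label{s2}

We start in one dimension, where convexity is available and the difference between the two regimes is already visible. Section \ref{s3} does not depend on this one. Throughout the paper $c$ and $C$ are positive constants independent of $N$.

Let $d=1$, $\alpha\ge3$, $\delta=\gamma=0$ and $h=1/N$. Let $g=(g_i)_{i\in\Z}$ be independent exponential variables with mean $1$, and put $y_{ij}=g_{i+1}+\dots+g_j$. We solve \eqref{cs}--\eqref{scal} on $\R$ with $x_i(0)=hy_{0i}$. A vector in $\R^N$ is identified with the step function on $(0,1)$ that equals its $i$th entry on $((i-1)h,ih]$. We assume that the initial velocities are deterministic and converge to some $V_0$ in $L^2(0,1)$. By \cite[Theorem 2.1]{CCMP} the solution is global and has no collisions, so the particles keep their order.

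For $s,y>0$ define
\[
b(s,y)=y^{2-\alpha}\beta(s/y),\qquad \beta(\tau)=\int_1^\tau(\tau-r)r^{-\alpha}\,dr,
\]
and set $b=\beta=+\infty$ for nonpositive arguments $s,\tau$. The function $b$ is nonnegative, convex in $s$, and vanishes at $s=y$. Moreover
\begin{equation}\label{bb}
b(s,y)\le y^{1-\alpha}(s-y)\quad\text{if }s\ge y,\qquad
b(s,y)\le C_\ve\, y^{1-\alpha}s\quad\text{if }s\ge\ve y.
\end{equation}
For a step function $x$ put $s_{ij}=(x_j-x_i)/h$ and
\[
\B_N(x)=\lambda h\sum_{1\le i<j\le N}b(s_{ij},y_{ij}),
\]
and let $\B_N=+\infty$ on the rest of $L^2(0,1)$. Since $\pa_s^2b=s^{-\alpha}$, the second equation of \eqref{cs} says that $\dot v=-\frac{d}{dt}\nabla\B_N(x)$, where the gradient is taken among step functions. As $\nabla\B_N(x(0))=0$, we obtain
\begin{equation}\label{gfN}
\dot x+\pa\B_N(x)\ni v(0),\qquad \B_N(x(0))=0 .
\end{equation}

We next define the effective energy density $\bar\beta$. A \emph{stationary field} is a positive sequence of the form $S_i=S((g_{i+j})_{j\in\Z})$, and we write $S_{ij}=S_{i+1}+\dots+S_j$. For $\alpha=3$ set $\bar\beta=\beta$. For $\alpha>3$ set
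\begin{equation}\label{cell1}
\bar\beta(\tau)=\inf\Big\{\E\sum_{k\ge1}b(S_{0k},y_{0k}):\ S\text{ stationary field},\ \E S_1=\tau\Big\}.
\end{equation}
We will use the following competitor $S^\tau$. Fix $\ve>0$ with $\E[g_1;g_1<\ve]<\tau$. Put $S_i^\tau=g_i$ if $g_i<\ve$, and $S^\tau_i=\tau'g_i$ otherwise, where $\tau'>0$ is chosen so that the mean is $\tau$. The ratio $S_i^\tau/g_i$ is bounded above and below, and
\begin{equation}\label{comp}
b(S^\tau_{0k},y_{0k})\le C\,y_{0k}^{2-\alpha}\,\mathbf 1_{\{y_{0k}\ge\ve\}} .
\end{equation}

\begin{lem}\label{eff}
For $\alpha>3$ the function $\bar\beta$ is finite, convex and nonincreasing on $(0,\infty)$. It is positive on $(0,1)$ and vanishes on $[1,\infty)$.
\end{lem}

\begin{proof}
Convexity follows by taking convex combinations of fields. Finiteness follows from \eqref{comp} and the identity $\sum_{k\ge1}\E f(y_{0k})=\int_0^\infty f$.

For $\tau\ge1$ and $K\ge1$ take $S_i=g_i+(\tau-1)e^K\mathbf 1_{\{g_i>K\}}$. By \eqref{bb}, stationarity and the same identity, its cost is at most
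\[
(\tau-1)\,\E\Big[\sum_{i<0\le j}y_{ij}^{1-\alpha}\,\Big|\,g_0>K\Big]\le C(\tau-1)K^{3-\alpha}.
\]
Letting $K\to\infty$ gives $\bar\beta(\tau)=0$. Convexity then implies monotonicity.

For $p>0$ let $\omega_p(y)=\sup_s\{p(y-s)-b(s,y)\}$. Then $0\le\omega_p(y)\le py$, and $\omega_p(y)/p\to0$ as $p\to0$. Keeping only $k=1$ in \eqref{cell1} gives $\bar\beta(\tau)\ge p(1-\tau)-\E\omega_p(g_1)$. If $\tau<1$, this is positive for small $p$ by dominated convergence.
\end{proof}

Let $\B$ be the lower semicontinuous envelope in $L^2(0,1)$ of the functional $\int_0^1\bar\beta(X')\,da$, defined on continuous, increasing, piecewise affine functions. It is convex and nonnegative, and $\B({\rm id})=0$. By \cite{Bre} there is a unique global solution of
\begin{equation}\label{gf}
\dot X+\pa\B(X)\ni V_0,\qquad X(0)={\rm id}.
\end{equation}

\begin{theo}\label{line}
Let $\alpha\ge3$ and $T>0$. As $N\to\infty$, in probability,
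\[
\sup_{t\le T}\|x(t)-X(t)\|_{L^2}+\int_0^T\|v(t)-\dot X(t)\|_{L^2}^2\,dt\to0 .
\]
\end{theo}

\begin{proof}
We use \cite[Theorem 3.74]{At}. It concerns proper, convex, lower semicontinuous functionals on a Hilbert space that converge in the sense of Mosco. If the forcing terms, the initial data and the initial energies also converge, then the gradient flows converge uniformly on $[0,T]$, and their time derivatives converge in $L^2(0,T)$. Here $x(0)\to{\rm id}$ almost surely, and the initial energies vanish. So it suffices to show that every subsequence has a further subsequence along which, almost surely, $\B_N\to\B$ in the sense of Mosco.

(i) \emph{Lower bound.} Let $x^N\rightharpoonup Y$ in $L^2$ with $\B_N(x^N)$ bounded. These functions are monotone, so they converge at each interior continuity point of $Y$. Take two such points $a<a'$. Set $I=\Z\cap[aN,a'N]$ and $\tau=(Y(a')-Y(a))/(a'-a)$. We claim that
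\begin{equation}\label{block}
\liminf\ \lambda h\sum_{i<j,\ i,j\in I}b(s_{ij},y_{ij})\ge(a'-a)\bar\beta(\tau),
\end{equation}
where $\bar\beta(0)=+\infty$.

Let $\alpha>3$. Put $s_i=s_{i-1,i}$ if $i-1,i\in I$, and $s_i=0$ otherwise. Shift the sequence $(g_i,s_i)_i$ by a uniformly chosen index in $I$. The resulting laws are tight, because the means are bounded. Any limit law is stationary and satisfies $\E s_1\le\tau$. By the ergodic theorem, for almost every realization its first marginal is the law of $g$. By lower semicontinuity, along a subsequence realizing the lower limit, the left side of \eqref{block} is at least $(a'-a)\E\sum_kb(s_{0k},y_{0k})$. By Jensen's inequality this expectation does not increase when $s_i$ is replaced by the stationary field $\E[s_i\,|\,g]$. Since $\bar\beta$ is nonincreasing, \eqref{block} follows.

Let $\alpha=3$, fix a small $\eta>0$, and keep only the pairs $(i,i+k)$ with $\log^2N\le k\le\eta N$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely $y_{i,i+k}=k(1+o(1))$ uniformly over these pairs. For fixed $k$ let $\sigma$ and $\upsilon$ be the sums of $s_{i,i+k}$ and $y_{i,i+k}$ over $i,i+k\in I$. Since $b(s,y)=y^{-2}\cdot y\beta(s/y)$, Jensen's inequality gives
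\[
\sum_ib(s_{i,i+k},y_{i,i+k})\ge(1-o(1))\,k^{-2}\,\upsilon\,\beta(\sigma/\upsilon),\qquad \upsilon=(1+o(1))\,k(|I|-k).
\]
Now $h\sigma$ is the sum of the last $k$ positions in $I$ minus the sum of the first $k$. As $Y$ is continuous at $a$ and $a'$, we get $\sigma/\upsilon\to\tau$ uniformly in $k$ when $N\to\infty$ and then $\eta\to0$. Summing over $k$, with $\lambda\sum_k1/k\to1$, we obtain \eqref{block}.

We add \eqref{block} over a partition $a_0<\dots<a_M$ made of continuity points. This shows that $\liminf\B_N(x^N)$ bounds the energy of the piecewise affine interpolant of $Y$, continued with slope $1$ outside $[a_0,a_M]$. We first refine the partition and then let $a_0\to0$ and $a_M\to1$. The interpolants converge to $Y$ in $L^2$, so $\liminf\B_N(x^N)\ge\B(Y)$.

(ii) \emph{Upper bound.} By the definition of $\B$ and a diagonal argument, it is enough to consider the countably many piecewise affine $Y$ with rational data. For these it is enough to prove the bound in probability, up to an arbitrary error $\eta>0$.

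For the $l$th piece, with slope $\tau_l$, we choose a stationary field $S^l$ of mean $\tau_l$ such that $S^l_i\ge\ve g_i$ for some $\ve>0$. If $\alpha=3$, we take $S^l=S^{\tau_l}$. If $\alpha>3$, we take a near minimizer in \eqref{cell1} and mix it with a small proportion of $S^{\tau_l}$, so that the cost is at most $\bar\beta(\tau_l)+\eta$. Put $x_0^N=Y(0)$ and $x^N_i-x^N_{i-1}=hS^l_i$ when $ih$ lies in the $l$th piece. By the ergodic theorem $x^N\to Y$ uniformly.

Consider first the pairs within one piece. If $\alpha>3$, the ergodic theorem bounds their contribution in the limit by the length of the piece times $\bar\beta(\tau_l)+\eta$. If $\alpha=3$, then $k\,b(S^l_{0k},y_{0k})\to\beta(\tau_l)$ almost surely. By \eqref{comp} this sequence is bounded in $L^2$, so it converges in $L^1$. Hence the contribution converges in $L^1$ to the length of the piece times $\beta(\tau_l)$.

It remains to treat the pairs $i<n<j$ that straddle a break index $n$. Over these pairs, the suprema of $(j-i)/y_{ij}$ and $S^l_{ij}/(j-i)$ are almost surely finite, with laws independent of $n$. By \eqref{bb} these pairs contribute at most
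\[
K_n\,\lambda h\sum_{k\le N}k^{3-\alpha},
\]
where $K_n$ is a finite random variable whose law does not depend on $n$. This tends to $0$ in probability, and the proof is complete.
\end{proof}

\begin{rem}\rm
For $\alpha=3$ and smooth increasing $X$, equation \eqref{gf} reads $\dot X=V_0+\pa_a\beta'(\pa_aX)$. Its time derivative is $\ddot X=\pa_a((\pa_aX)^{-3}\pa_a\dot X)$, which is \eqref{ns} with $\gamma=0$ in mass coordinates. Theorem \ref{line} does not require smoothness, and it remains valid if vacuum forms.
\end{rem}

\begin{rem}\label{tens}\rm
Let $\alpha>3$ and let $V_0$ be nondecreasing. By Lemma \ref{eff}, $X={\rm id}+tV_0$ satisfies $\B(X)=0$, so it solves \eqref{gf}. An expanding Poisson flock therefore streams freely in the limit. By contrast, Theorem \ref{main} gives the positive viscosity $\zeta(\alpha-2)\rho^{\alpha-1}$ for locally equally spaced particles on the circle.
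\end{rem}

\section{Uniform estimates and the limit in any dimension}\label{s3}

Now let $d\ge1$, $\alpha\ge d+2$ and $\delta,\gamma\ge0$. We work on $\T^d=\R^d/\Z^d$. This means that the configuration in $\R^d$ is $\Z^d$-periodic and that the sum in \eqref{cs} includes all periodic images. Fix $m\ge1$ and let $1/h\ge3$ be an integer. The $N=mh^{-d}$ particles are labelled by a cell $a\in h\Z^d$, modulo $\Z^d$, and an index $p\in\{1,\dots,m\}$.

An \emph{edge} is a triple $e=(p,q,k)$ with $k\in\Z^d$, other than $(p,p,0)$. It joins particle $(a,p)$ to particle $(a+hk,q)$. Let $E_p$ be the set of edges starting at $p$, and put
\[
\ee=\max\{1,|k|\},\qquad \phi(y)=(|y|-\delta)^{-\alpha}.
\]
The limit is described by a map $X(t,a)$, with $X-a$ periodic, and by periodic shifts $\xi_p(t,a)\in\R^d$ with $\sum_p\xi_p=0$. Particle $(a,p)$ will be close to $X+h\xi_p$. We write
\[
F=\nabla X,\qquad y_e=Fk+\xi_q-\xi_p,\qquad \sigma_e=\phi(y_e)(\dot y_e-\gamma y_e).
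\]
Reversing an edge changes the signs of $y_e$ and $\sigma_e$.

\begin{defi}
The pair $(F,\xi)$ is admissible if $\det F>0$ and $|y_e|>\delta$ for every edge. The pair $(X,\xi)$ is admissible if $(\nabla X,\xi)$ is admissible at every point.
\end{defi}

An admissible $X$ is a covering of $\T^d$ of degree one. It is therefore a diffeomorphism, and it is bi-Lipschitz on $\R^d$. The limit system consists of a macroscopic momentum balance and a balance of forces inside each cell:
\begin{equation}\label{lim}
\ddot X=\di\Sigma,\qquad \sum_{e\in E_p}\sigma_e=0\quad(p=1,\dots,m).
\end{equation}
The stress is
\begin{equation}\label{stress}
\Sigma=\begin{cases}
\displaystyle\frac1{2m^2}\sum_e\sigma_e\otimes k&\text{if }\alpha>d+2,\\[4mm]
\displaystyle\frac12\int_{S^{d-1}}|F\omega|^{-d-2}\,(\dot F-\gamma F)\omega\otimes\omega\,d\omega&\text{if }\alpha=d+2.
\end{cases}
\end{equation}
The Eulerian fields are $\rho(t,X)=1/\det F$ and $u(t,X)=\dot X$.

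We first put \eqref{lim} in closed form. For admissible $(F,\xi)$ let $\chi_p\in\R^d$ solve
\begin{equation}\label{chi}
\sum_{e\in E_p}\phi(y_e)(k+\chi_q-\chi_p)=0\quad(p=1,\dots,m),\qquad\sum_p\chi_p=0 .
\end{equation}
The series converge because $\alpha>d+1$. This is a Laplace equation on a complete weighted graph with $m$ vertices, and its source has zero sum. So $\chi$ exists, is unique, and is smooth in $(F,\xi)$.

\begin{prop}\label{loc}
System \eqref{lim} is equivalent to
\begin{equation}\label{closed}
\ddot X=\di\big[(\dot F-\gamma F)\A(F,\xi)\big],\qquad \dot\xi_p=\gamma\xi_p+(\dot F-\gamma F)\chi_p(F,\xi),
\end{equation}
where $\A$ is a smooth, symmetric, positive definite matrix. For $\alpha=d+2$ we have $\A=\nu(\det F)^{-1}F^{-1}F^{-T}$. For $\alpha>d+2$ we have
\begin{equation}\label{A}
z\cdot\A z=\min_{f\in\R^m}\frac1{2m^2}\sum_e\phi(y_e)(z\cdot k+f_q-f_p)^2 .
\end{equation}
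For smooth admissible $(X,\xi)(0)$ and smooth $\dot X(0)$ there is a unique smooth admissible solution on some interval $[0,T]$.
\end{prop}

\begin{proof}
The cell equation is linear in $\dot\xi-\gamma\xi$. Comparing it with \eqref{chi} gives the equation for $\xi$, and
\[
\dot y_e-\gamma y_e=(\dot F-\gamma F)(k+\chi_q-\chi_p).
\]
Let $\alpha>d+2$. By \eqref{chi} we may replace the factor $k$ in \eqref{stress} by $k+\chi_q-\chi_p$. This gives \eqref{A}, whose minimizer is $f_p=z\cdot\chi_p$. The edges with $p=q$ show that $\A>0$. For $\alpha=d+2$, compute $\int e^{-|Fk|^2}k\otimes k\,dk$ both in polar coordinates and by a linear change of variables. The result is
\[
\int_{S^{d-1}}|F\omega|^{-d-2}\omega\otimes\omega\,d\omega=2\nu(\det F)^{-1}F^{-1}F^{-T}.
\]

System \eqref{closed} is a parabolic equation for $V=\dot X$ coupled to ordinary differential equations, so local existence is classical \cite{VH}. We recall the argument. Fix $r>d/2+1$ and take $V$ in a ball of $L^2(0,T;H^{r+1})$. For small $T$ the corresponding $(F,\xi)$ stays within $C\sqrt T$ of its initial value in $H^r$, so it is admissible. The linear equation $\dot V'=\di[(\nabla V'-\gamma F)\A]$ then has a solution bounded in $L^\infty H^r\cap L^2H^{r+1}$ in terms of the data only. The $L^2$ estimate for differences shows that $V\mapsto V'$ is a contraction in $L^2(0,T;H^1)$, with constant $C\sqrt T$. Higher regularity propagates by the tame estimate used in Step 1 below.
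\end{proof}

The rate of convergence will be
\[
\ve_h=\begin{cases}
1/\log(1/h)&\text{if }\alpha=d+2,\\
h^{\min\{1,\alpha-d-2\}}&\text{if }\alpha>d+2,\ \alpha\ne d+3,\\
h\log(1/h)&\text{if }\alpha=d+3.
\end{cases}
\]

\begin{theo}\label{main}
Let $d\ge1$, $\alpha\ge d+2$, $\delta,\gamma\ge0$, $m\ge1$ and $\theta\in(1/2,1)$. Let $(X,\xi)$ be a smooth admissible solution of \eqref{lim} on $[0,T]$. Consider \eqref{cs}--\eqref{scal} with the initial data
\begin{equation}\label{data}
x_{a,p}(0)=X(0,a)+h\xi_p(0,a),\qquad v_{a,p}(0)=\dot X(0,a).
\end{equation}
There are $c_0,C>0$ such that, for all small $h$, the solution exists on $[0,T]$ and satisfies there
\begin{gather}
|x_i-x_j|\ge(\delta+c_0)h\qquad\text{for all }i\ne j,\label{r1}\\
\max_{a,p}\big(|x_{a,p}-X(t,a)|+|v_{a,p}-\dot X(t,a)|\big)\le C\ve_h^\theta,\label{r2}\\
\max_{a,p,q}\big|h^{-1}(x_{a,q}-x_{a,p})-(\xi_q-\xi_p)(t,a)\big|\le C\lambda^{-1/2}\ve_h^\theta.\label{r3}
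\end{gather}
Both error bounds tend to zero. In particular $\frac1N\sum_i\delta_{(x_i,v_i)}$ converges to $\rho(t,x)\,dx\otimes\delta_{u(t,x)}$ in the Wasserstein distance $W_\infty$, uniformly on $[0,T]$.
\end{theo}

\begin{proof}
We let the label $a$ range over all of $\R^d$, so that the system can be differentiated in $a$. For a family $f=(f_p)$ put
\[
S_kf_q(a)=\frac{f_q(a+hk)-f_q(a)}h,\qquad D_ef(a)=\frac{f_q(a+hk)-f_p(a)}h=S_kf_q+\frac{f_q-f_p}h .
\]
Consider the system
\begin{equation}\label{hull}
\dot X^h_p=V^h_p,\qquad \dot V^h_p=\frac{\lambda}{mh}\sum_{e\in E_p}\phi(D_eX^h)B_e,\qquad B_e=D_eV^h-\gamma D_eX^h,
\end{equation}
with data \eqref{data} for all $a$. Its restriction to $a\in h\Z^d$ is exactly \eqref{cs}--\eqref{scal}.

Fix an integer $r$ with $r(1-\theta)>d/2+1$. For fixed $h$, system \eqref{hull} is an ordinary differential equation for $(X^h-a,V^h)$ in $H^r(\T^d)$. It is locally Lipschitz on the open set where $\inf_{a,e}\ee^{-1}(|D_eX^h|-\delta)>0$. The solution continues as long as this infimum stays away from zero and the $H^r$ norm stays bounded.

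Let $(f,U)=\frac1m\sum_p\int f_p\cdot U_p\,da$, with norm $\|\cdot\|$. Pairing each edge with its reverse gives, for periodic $U$,
\begin{equation}\label{weak}
(\dot V^h,U)=-\frac\lambda{2m^2}\sum_e\int\phi(D_eX^h)B_e\cdot D_eU\,da .
\end{equation}
We use the dissipation seminorm and the seminorms of order $r$,
\[
\|f\|_\D^2=\lambda\sum_e\ee^{-\alpha}\|D_ef\|_{L^2}^2,\qquad
\|f\|_r^2=\sum_{|\mu|=r}\|\pa^\mu f\|^2,\qquad
\|f\|_{\D,r}^2=\sum_{|\mu|=r}\|\pa^\mu f\|_\D^2 .
\]
Set $\ell_e=\min\{\ee,1/h\}$. For periodic $f$ we have
\begin{equation}\label{elem}
\|S_kf_q\|_{L^\infty}\le C\ell_e\|f_q\|_{C^1},\qquad \|h^{-1}(f_q-f_p)\|_{L^2}\le\lambda^{-1/2}\|f\|_\D .
\end{equation}
Splitting the sums at $|k|=1/h$, we also find
\begin{equation}\label{sums}
\lambda\sum_e\ee^{1-\alpha}\ell_e\le C,\qquad \lambda h\sum_e\ee^{1-\alpha}\ell_e^2\le C\ve_h,\qquad h\lambda^{-1/2}\le C\ve_h .
\end{equation}

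Let $\hat X_p=X+h\xi_p$ and $\hat V=\pa_t\hat X$. Taylor's formula and periodicity give
\begin{equation}\label{taylor}
\|D_e\hat X-y_e\|_{C^1}+\|D_e\hat V-\dot y_e\|_{C^1}\le Ch\ell_e\ee .
\end{equation}
There is $c_0>0$ such that, for small $h$, both $|y_e|$ and $|D_e\hat X|$ lie in $[\delta+2c_0\ee,\,C\ee]$. For large $|k|$ this holds because $X$ is bi-Lipschitz. For the remaining finitely many edges it follows from admissibility and \eqref{taylor}. The functions $z\mapsto\ee^\alpha\phi(\ee z)$, restricted to $|z|\ge\delta/\ee+c_0$, have extensions to $\R^d$ whose derivatives of every order are bounded uniformly in $e$. We use these extensions whenever we estimate a composition with $\phi$.

Define the errors
\[
Z=X^h-\hat X,\qquad W=V^h-\hat V=\dot Z,\qquad G(t)=\sup_e\ee^{-1}\|D_eW(t)\|_{L^\infty}.
\]
Then $Z(0)=0$ and $W(0)=-h\dot\xi(0)$. Let $T_h\le T$ be the supremum of the times $t$ up to which the solution exists and
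\begin{equation}\label{boot}
\int_0^tG^2\,ds\le c_0^2/T .
\end{equation}
On $[0,T_h)$ we have $|D_eZ|\le c_0\ee$. Hence
\begin{equation}\label{ell}
|D_eX^h|\ge\delta+c_0\ee,\qquad c\ee^{-\alpha}\le\phi(D_eX^h)\le C\ee^{-\alpha},\qquad |B_e|\le C(1+G)\ee .
\end{equation}
In Steps 1 and 3 we work on this interval. No constant depends on $h$ or $T_h$.

\medskip
\emph{Step 1: uniform regularity.} Write $\phi_e=\phi(D_eX^h)$, and let $|\cdot|_r$ be the seminorm of $\dot H^r(\T^d)$. We use the Gagliardo--Nirenberg inequality
\[
\|\nabla^jf\|_{L^{2r/j}}\le C\|f\|_{L^\infty}^{1-j/r}|f|_r^{j/r},\qquad 1\le j\le r,
\]
and the Moser composition estimate that follows from it. The latter gives $|\phi_e|_r\le C\ee^{-\alpha-1}|D_eX^h|_r$. For $1\le j\le r$, H\"older's inequality gives
\[
\big\||\nabla^j\phi_e|\,|\nabla^{r-j}B_e|\big\|_{L^2}\le C\big(|\phi_e|_r\|B_e\|_{L^\infty}\big)^{j/r}\big(\|\phi_e\|_{L^\infty}|B_e|_r\big)^{1-j/r}.
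\]
By Leibniz's rule, \eqref{ell} and Young's inequality, for $|\mu|=r$ and any $\eta>0$,
\[
\big\|\pa^\mu(\phi_eB_e)-\phi_eD_e\pa^\mu V^h\big\|_{L^2}\le\ee^{-\alpha}\big(\eta|D_eV^h|_r+C_\eta(1+G)|D_eX^h|_r\big).
\]
We apply $\pa^\mu$ to \eqref{hull}, test with $\pa^\mu V^h$ as in \eqref{weak}, and sum over $\mu$. For small $\eta$ this yields
\[
\frac d{dt}\|V^h\|_r^2+c\|V^h\|_{\D,r}^2\le C(1+G^2)\|X^h\|_{\D,r}^2
\le C(1+G^2)\Big(\|\hat X(0)\|_{\D,r}^2+\int_0^t\|V^h\|_{\D,r}^2\,ds\Big).
\]
We have $|D_e\hat X|_r+|D_e\hat V|_r\le C\ell_e$, so $\|\hat X\|_{\D,r}+\|\hat V\|_{\D,r}\le C$ by \eqref{sums}. Gronwall's inequality and \eqref{boot} now give
\begin{equation}\label{high}
\sup_{t<T_h}\|W\|_r^2+\int_0^{T_h}\|W\|_{\D,r}^2\,dt\le C .
\end{equation}

\emph{Step 2: consistency.} Put $\hat B_e=D_e\hat V-\gamma D_e\hat X$ and $\hat\sigma_e=\phi(D_e\hat X)\hat B_e$. The residual of $\hat X$ in \eqref{weak} is
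\[
R(U)=(\pa_t\hat V,U)+\frac\lambda{2m^2}\sum_e\int\hat\sigma_e\cdot D_eU\,da .
\]
We claim that
\begin{equation}\label{cons}
|R(U)|\le C\ve_h\big(\|U\|+\|U\|_\D\big).
\end{equation}
By \eqref{taylor} and the bounds on $\phi$,
\begin{equation}\label{sig}
\|\sigma_e\|_{C^2}\le C\ee^{1-\alpha},\qquad\|\hat\sigma_e-\sigma_e\|_{C^1}\le Ch\ell_e\ee^{1-\alpha}.
\end{equation}
We split $D_eU=h^{-1}(U_q-U_p)+S_kU_q$ and treat the two parts in turn.

For the first part, the cell equation in \eqref{lim} gives
\[
\sum_e\sigma_e\cdot(U_q-U_p)=-2\sum_pU_p\cdot\sum_{e\in E_p}\sigma_e=0 .
\]
Only $\hat\sigma_e-\sigma_e$ remains. By \eqref{elem}, \eqref{sums} and \eqref{sig} it contributes at most $Ch\lambda^{-1/2}\|U\|_\D$.

For the second part we write $\int\hat\sigma_e\cdot S_kU_q=\int S_{-k}\hat\sigma_e\cdot U_q$. Replacing $\hat\sigma_e$ by $\sigma_e$ costs at most
\[
C\lambda h\sum_e\ee^{1-\alpha}\ell_e^2\,\|U\|\le C\ve_h\|U\| .
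\]
Replacing $U_q$ by $\bar U=\frac1m\sum_pU_p$ then costs at most $Ch\lambda^{-1/2}\|U\|_\D$. Next, with an error at most $Ch\ell_e^2\ee^{1-\alpha}$, the quotient $S_{-k}\sigma_e$ equals $-(k\cdot\nabla)\sigma_e$ if $|k|\le1/h$, and equals $0$ otherwise. Therefore
\[
\frac\lambda{2m^2}\sum_eS_{-k}\sigma_e=-\di\Sigma_h+O(\ve_h),\qquad \Sigma_h=\frac\lambda{2m^2}\sum_{e:\,|k|\le1/h}\sigma_e\otimes k .
\]
If $\alpha>d+2$, then $\|\Sigma_h-\Sigma\|_{C^1}\le Ch^{\alpha-d-2}\le C\ve_h$. If $\alpha=d+2$, then for $k\ne0$ we have, in $C^1$,
\[
\sigma_e\otimes k=H(k)+O(|k|^{-d-1}),\qquad H(k)=|Fk|^{-d-2}(\dot F-\gamma F)k\otimes k .
\]
Since $H$ is homogeneous of degree $-d$, comparison with an integral gives
\[
\sum_{0<|k|\le1/h}H(k)=\log(1/h)\int_{S^{d-1}}H\,d\omega+O(1),
\]
again in $C^1$. Thus $\|\Sigma_h-\Sigma\|_{C^1}\le C\ve_h$ in both cases. Finally, $(\pa_t\hat V,U)=\int\ddot X\cdot\bar U\,da+O(h)\|U\|$ and $\ddot X=\di\Sigma$. This proves \eqref{cons}.

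\medskip
\emph{Step 3: stability.} We have
\[
\phi_eB_e-\hat\sigma_e=\phi_eD_eW-\gamma\phi_eD_eZ+\big(\phi(D_eX^h)-\phi(D_e\hat X)\big)\hat B_e .
\]
Since $|\hat B_e|\le C\ee$, the last two terms are bounded by $C\ee^{-\alpha}|D_eZ|$. We take $U=W$ in \eqref{weak} and \eqref{cons} and subtract. This gives
\[
\frac d{dt}\|W\|^2+c\|W\|_\D^2\le C\big(\|Z\|_\D^2+\|W\|^2+\ve_h^2\big),\qquad \|Z(t)\|_\D^2\le T\int_0^t\|W\|_\D^2\,ds .
\]
As $\|W(0)\|\le Ch$, Gronwall's inequality yields
\begin{equation}\label{low}
\sup_{t<T_h}\|W\|^2+\int_0^{T_h}\|W\|_\D^2\,dt\le C\ve_h^2 .
\end{equation}

\emph{Step 4: conclusion.} By the choice of $r$ we have $\|f\|_{C^1}\le C\|f\|_{L^2}^\theta\|f\|_{H^r}^{1-\theta}$. We apply this to $W_p$ and to $h^{-1}(W_q-W_p)$, using \eqref{elem}, \eqref{high}, \eqref{low} and H\"older's inequality in time. The result is
\begin{equation}\label{fin}
\sup_{t<T_h}\|W\|_{C^1}\le C\ve_h^\theta,\qquad \int_0^{T_h}\|h^{-1}(W_q-W_p)\|_{L^\infty}^2\,dt\le C\lambda^{-1}\ve_h^{2\theta}.
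\end{equation}
Hence $\int_0^{T_h}G^2\,dt\le C\lambda^{-1}\ve_h^{2\theta}$. This tends to zero. Indeed, for $\alpha>d+2$ we have $\lambda=1$, and for $\alpha=d+2$ we have $\lambda=\ve_h$ and $2\theta>1$. So for small $h$ the bound \eqref{boot} holds with half its right-hand side. By \eqref{ell}, \eqref{high} and \eqref{low} the solution extends past $T_h$, and therefore $T_h=T$.

Now \eqref{r1} follows from \eqref{ell}, while \eqref{r2} and \eqref{r3} follow from \eqref{fin} and $\dot Z=W$. For the last statement, we couple each particle $(a,p)$ with a fraction $1/m$ of the image of the cube $a+[0,h)^d$ under $(X,\dot X)$.
\end{proof}

\begin{rem}\rm
The theorem holds, with a smaller $c_0$, on an open set of initial data: each position in \eqref{data} may be moved by $h^{d/2+2}$, and each velocity by $h^{d/2+1}$, in an arbitrary way. To see this, repeat Step 3 with averages over $a\in h\Z^d$ in place of integrals, taking the unperturbed particle solution as the reference. There is no residual, and the Gronwall coefficient $C(1+G^2)$ is integrable. The new difference $W$ thus satisfies \eqref{low} with $h^{d+2}$ in place of $\ve_h^2$. Writing each edge as a path of at most $C\ee$ edges with $|k|\le1$, we get
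\[
\max_a|D_eW|\le C\ee\, h^{-d/2}\lambda^{-1/2}\|W\|_\D,\qquad \max_{a,p}|W_p|\le Ch^{-d/2}\|W\| .
\]
These bounds close the continuation argument and preserve \eqref{r2} and \eqref{r3}.
\end{rem}

\section{Universality at the critical exponent and its failure beyond}\label{s4}

At $\alpha=d+2$ the stress does not depend on $\xi$. Theorem \ref{main} nevertheless requires the cell to stay admissible, since the particles inside it rearrange at a rate of order one. The next lemma shows that the cell cannot degenerate while the macroscopic flow is smooth. It plays the role of the collision avoidance theorem of \cite{CCMP} for the cell problem. As in Section 3 of that paper, the proof uses the dissipation and the inequality $\alpha\ge2$.

\begin{lem}\label{nocol}
Let $\delta=0$ and let $(F,\xi)$ be admissible. The solution of \eqref{chi} satisfies
\[
|k+\chi_q-\chi_p|\le C|y_e|\qquad\text{for every edge }e,
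\]
where $C$ depends only on $d$, $\alpha$, $m$ and bounds on $|F|$ and $|F^{-1}|$.
\end{lem}

\begin{proof}
Put $\ve=1/(m\|F^{-1}\|)$, and link two of the points $Fk+\xi_p$ if their distance is less than $\ve$. A connected set of $m+1$ points would contain two points with the same index $p$ at distance less than $m\ve$. This is impossible, so each connected cluster has at most $m$ points.

By periodicity, the barycentre of the cluster containing $Fk+\xi_p$ has the form $F(k+\tilde\chi_p)$. The vector $z_e=k+\tilde\chi_q-\tilde\chi_p$ vanishes if $|y_e|<\ve$, and it always satisfies $|Fz_e-y_e|\le2m\ve$. Hence $|z_e|\le C|y_e|$.

Let $w=\chi-\tilde\chi$, $w_e=w_q-w_p$ and $M=\max_e|w_e|$. Testing \eqref{chi} with $w$ gives
\[
\sum_e|y_e|^{-\alpha}|w_e|^2=-\sum_e|y_e|^{-\alpha}z_e\cdot w_e\le CM\sum_{|y_e|\ge\ve}|y_e|^{1-\alpha}\le CM .
\]
Any two indices $p\ne q$ are joined by an edge with $|y_e|\le C$, so the left side is at least $cM^2$. Thus $M\le C$, and
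\[
|w_e|\le C\min\{1,|y_e|^{\alpha/2}\}\le C|y_e| .
\]
Since $k+\chi_q-\chi_p=z_e+w_e$, the lemma follows.
\end{proof}

\begin{theo}\label{crit}
Let $d\ge1$, $\alpha=d+2$, $\delta=0$ and $\gamma\ge0$. Let $(\rho,u)$ be a smooth solution of \eqref{ns} on $[0,T]\times\T^d$, with $\rho>0$ and total mass $1$. Take any $m\ge1$ and any smooth admissible $(X_0,\xi_0)$ such that $\rho(0,X_0)\det\nabla X_0=1$. Let the particles start from
\[
x_{a,p}(0)=X_0(a)+h\xi_{0,p}(a),\qquad v_{a,p}(0)=u(0,X_0(a)).
\]
Then for every $\theta<1$ and all small $h$, the particles stay at distance at least $cN^{-1/d}$ from each other on $[0,T]$, and
\[
\sup_{t\le T}W_\infty\Big(\frac1N\sum_i\delta_{(x_i(t),v_i(t))},\ \rho(t,x)\,dx\otimes\delta_{u(t,x)}\Big)\le\frac{C}{(\log N)^{\theta}} .
\]
\end{theo}

\begin{proof}
Let $X$ be the flow of $u$ starting from $X_0$. Then $\rho(t,X)\det F=1$ and $\dot F=(\nabla u)F$. By Proposition \ref{loc}, the Eulerian form of the stress \eqref{stress} is
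\[
(\det F)^{-1}\Sigma F^T=\nu\rho^2(\nabla u-\gamma I).
\]
Hence \eqref{ns} implies $\ddot X=\di\Sigma$.

For each $a$ we solve the equation for $\xi$ in \eqref{closed}. As long as the solution is admissible, Lemma \ref{nocol} gives
\[
|\dot y_e|=|\gamma y_e+(\dot F-\gamma F)(k+\chi_q-\chi_p)|\le C|y_e| .
\]
So $e^{-CT}\le|y_e(t)|/|y_e(0)|\le e^{CT}$, and $(F,\xi)$ stays in a compact subset of the admissible set. Therefore $\xi$ exists and is smooth on $[0,T]\times\T^d$, and Theorem \ref{main} applies.
\end{proof}

\begin{rem}\rm
Such data exist for every smooth positive initial density of mass $1$. The map $X_0$ is provided by Moser's theorem \cite{Mo}. One can then take $\xi_{0,p}=\nabla X_0\,b_p$, where the points $b_p$ are distinct modulo $\Z^d$ and have zero sum.
\end{rem}

We finish by showing that the internal variables cannot be removed above the critical exponent.

\begin{theo}\label{noclos}
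Let $d\ge1$, $\alpha>d+2$ and $\delta=\gamma=0$. There are $T>0$ and two sequences of solutions of \eqref{cs}--\eqref{scal}, with the same values of $N$, $h$ and $\kappa_N$, such that:
\begin{enumerate}
\item[(a)] the empirical measures of each sequence converge on $[0,T]$ to a smooth monokinetic flow with positive density;
\item[(b)] the two flows have the same density and velocity at $t=0$;
\item[(c)] their velocities differ for every $t\in(0,T]$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\mathbf e_1$ be the first coordinate vector. Take $X(0)={\rm id}$, $\dot X(0)=u_0=\sin(2\pi a_1)\mathbf e_1$, and initial shifts that do not depend on $a$. By \eqref{closed},
\[
\ddot X(0)=-4\pi^2\A_{11}u_0 .
\]
We compare two cells with the same number $m\ge3$ of points.

In the first cell the $\xi_p$ are distinct points with $|\xi_p|\le1/4$. Then $|y_e|\ge|k|/2$, and taking $f=0$ in \eqref{A} gives
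\[
\A_{11}\le2^{\alpha-1}\sum_{k\ne0}|k|^{2-\alpha}.
\]
This bound does not depend on $m$.

In the second cell $\xi_{p+1}-\xi_p=\mathbf e_1/m$. In \eqref{A} we keep only the $m$ edges joining consecutive points along $\mathbf e_1$, together with their reverses. These edges have $|y_e|=1/m$, and the $m$ increments $k_1+f_q-f_p$ add up to $1$. The Cauchy--Schwarz inequality gives $\A_{11}\ge m^{\alpha-3}$.

Since $\alpha>3$, the two values of $\A_{11}$ differ once $m$ is large. Fix such an $m$. Proposition \ref{loc} gives two smooth solutions with the same $(\rho,u)$ at $t=0$ and different values of $\pa_tu$ at $t=0$. Their velocities therefore differ for all small $t>0$. By Theorem \ref{main} both solutions are limits of the particle system.
\end{proof}

\begin{rem}\rm
For $\alpha=d+2$ the same two sequences of initial data lead to one and the same solution of \eqref{ns}, by Theorem \ref{crit}. Thus $d+2$ is the largest exponent for which density and velocity can describe the limit of all locally periodic flocks.
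\end{rem}

\begin{thebibliography}{99}\small

\bibitem{At} H.~Attouch. \emph{Variational Convergence for Functions and Operators}. Pitman, 1984.

\bibitem{BLL} X.~Blanc, C.~Le Bris, and P.-L.~Lions. From the Newton equation to the wave equation in some simple cases. \emph{Netw. Heterog. Media}, 7, 2012.

\bibitem{Br} J.~Braun. Connecting atomistic and continuous models of elastodynamics. arXiv:1606.01723.

\bibitem{Bre} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{CC} J.~A. Carrillo and Y.-P. Choi. Mean-field limits: from particle descriptions to macroscopic equations. \emph{Arch. Ration. Mech. Anal.}, 241, 2021.

\bibitem{CCMP} J.~A. Carrillo, Y.-P. Choi, P.~B. Mucha, and J.~Peszek. Sharp conditions to avoid collisions in singular Cucker--Smale interactions. arXiv:1609.03447.

\bibitem{CFP} Y.-P. Choi, M.~Fabisiak, and J.~Peszek. Alignment with nonlinear velocity couplings: collision-avoidance and micro-to-macro mean-field limits. arXiv:2409.10501.

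\bibitem{CZ} Y.-P. Choi and X.~Zhang. One dimensional singular Cucker--Smale model: uniform-in-time mean-field limit and contractivity. \emph{J. Differential Equations}, 287, 2021.

\bibitem{CO} J.~Correa and C.~Olivera. From particle systems to the stochastic compressible Navier--Stokes equations of a barotropic fluid. arXiv:2401.17995.

\bibitem{CS} F.~Cucker and S.~Smale. Emergent behavior in flocks. \emph{IEEE Trans. Automat. Control}, 52, 2007.

\bibitem{DKRT} T.~Do, A.~Kiselev, L.~Ryzhik, and C.~Tan. Global regularity for the fractional Euler alignment system. \emph{Arch. Ration. Mech. Anal.}, 228, 2018.

\bibitem{EM} W.~E and P.~Ming. Cauchy--Born rule and the stability of crystalline solids: dynamic problems. \emph{Acta Math. Appl. Sin. Engl. Ser.}, 23, 2007.

\bibitem{FP} M.~Fabisiak and J.~Peszek. Inevitable monokineticity of strongly singular alignment. arXiv:2211.01448.

\bibitem{HKPZ} S.-Y. Ha, J.~Kim, J.~Park, and X.~Zhang. Complete cluster predictability of the Cucker--Smale flocking model on the real line. \emph{Arch. Ration. Mech. Anal.}, 231, 2019.

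\bibitem{HL} S.-Y. Ha and J.-G. Liu. A simple proof of the Cucker--Smale flocking dynamics and mean-field limit. \emph{Commun. Math. Sci.}, 7, 2009.

\bibitem{HS} D.~P. Hardin and E.~B. Saff. Minimal Riesz energy point configurations for rectifiable $d$-dimensional manifolds. \emph{Adv. Math.}, 193, 2005.

\bibitem{ILM} O.~Iosifescu, C.~Licht, and G.~Michaille. Variational limit of a one-dimensional discrete and statistically homogeneous system of material points. \emph{Asymptot. Anal.}, 28, 2001.

\bibitem{LM} A.~Lefebvre-Lepot and B.~Maury. Micro-macro modelling of an array of spheres interacting through lubrication forces. arXiv:0802.2671.

\bibitem{LMPZ} A.~Lefebvre-Lepot, M.~A. Mehmood, C.~Perrin, and E.~Zatorska. Microscopic derivation of a one-dimensional lubrication model with roughness. arXiv:2601.11999.

\bibitem{Mo} J.~Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.}, 120, 1965.

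\bibitem{MP} P.~B. Mucha and J.~Peszek. The Cucker--Smale equation: singular communication weight, measure-valued solutions and weak-atomic uniqueness. \emph{Arch. Ration. Mech. Anal.}, 227, 2018.

\bibitem{Oe} K.~Oelschl\"ager. On the connection between Hamiltonian many-particle systems and the hydrodynamical equations. \emph{Arch. Ration. Mech. Anal.}, 115, 1991.

\bibitem{OT} C.~Ortner and F.~Theil. Nonlinear elasticity from atomistic mechanics. arXiv:1202.3858.

\bibitem{ST} R.~Shvydkoy and E.~Tadmor. Eulerian dynamics with a commutator forcing. \emph{Trans. Math. Appl.}, 1, 2017.

\bibitem{VH} A.~I. Vol'pert and S.~I. Hudjaev. On the Cauchy problem for composite systems of nonlinear differential equations. \emph{Math. USSR-Sb.}, 16, 1972.

\bibitem{ZZ} X.~Zhang and T.~Zhu. Complete classification of the asymptotical behavior for singular C-S model on the real line. arXiv:1909.04439.

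\end{thebibliography}

\end{document}
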